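\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\nre{\nabla^{\varepsilon,\rho}}
\newcommand\re{\varepsilon,\rho}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frh{{\mathfrak h}}
\newcommand\st{{\mathsf t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Invariant solutions to the Strominger system via the Chern--Simons form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Otal, Ugarte and Villacampa on invariant solutions to the Strominger system and the heterotic equations of motion. These theorems concern a plane of metric connections $\nre$ on a nilmanifold, a solvmanifold and the compact quotients of ${\rm SL}(2,\C)$. The original proof computes the whole curvature of $\nre$. We compute only its Chern--Simons form modulo closed forms. On the nilmanifold and the solvmanifold this is a single calculation with two anticommuting $2\times2$ matrices, and on ${\rm SL}(2,\C)$ it is a sum of traces of $2\times2$ matrices. The exact region of the plane where the solvmanifold has solutions with $\alpha'>0$ is recovered by evaluating two affine functions at one point.
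\end{abstract}

\maketitle

\section{Introduction}

\noindent
The purpose of this paper is to simplify the construction of the invariant solutions to the Strominger system given in \cite{OUV}. The system was introduced by Strominger \cite{Str} and Hull \cite{Hull}. It asks for a conformally balanced complex threefold with a nowhere vanishing holomorphic $(3,0)$-form, together with an instanton $A$, such that
\begin{equation}\label{anomaly}
dT=\frac{\alpha'}{4}\left(\tr\Omega\wedge\Omega-\tr\Omega^A\wedge\Omega^A\right)
\end{equation}
for a constant $\alpha'\neq0$. Here $T$ is the torsion of the Bismut connection and $\Omega$ is the curvature of a metric connection $\nabla$ on the tangent bundle.

Fern\'andez, Ivanov, Ugarte and Villacampa \cite{FIUV} found invariant solutions with $\alpha'>0$ on nilmanifolds (see also \cite{UV}). Fei and Yau \cite{FY} treated complex Lie groups, with $\nabla$ on the line of Hermitian connections of Gauduchon \cite{Gau}. Otal, Ugarte and Villacampa \cite{OUV} let $\nabla$ range over the plane $\nre$ spanned by that line and the Levi-Civita connection. They solved the system on compact quotients of Lie groups with Lie algebras $\frh_3$, $\mathfrak{sl}(2,\C)$ and $\frg_7$, and obtained solutions to the heterotic equations of motion in all three cases. Otal and Ugarte \cite{OU} later showed that, among invariant balanced structures with a closed $(3,0)$-form, no other Lie algebra allows $\nre$ to be a non-flat instanton.

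We prove the four existence theorems of \cite{OUV}, namely Theorems 3.3, 4.3, 5.3 and 5.5 there. Their original proofs rest on an appendix listing the curvature forms of $\nre$, which have to be squared and summed; for $\frg_7$ these forms depend on the two parameters of the connection and on four real parameters of the metric. We know of no other proof. Our argument avoids this appendix by means of three observations.
\begin{itemize}
\item Equation \eqref{anomaly} involves $\nabla$ only through its Chern--Simons form modulo closed forms.
\item On $\frh_3$ and $\frg_7$ an involution reduces that form to one $2$-form on $\C^2$, which is a cubic expression in two anticommuting matrices.
\item The sign of $\alpha'$ on $\frg_7$ is governed by two affine functions of one variable, and both factor at the point $3/4$.
\end{itemize}

The transgression formula is due to Chern and Simons \cite{CS}, and its role in anomaly cancellation is classical. The calculations closest to ours concern the Gauduchon line. Fei and Yau \cite{FY} write the connection in terms of the adjoint representation and expand $\tr\Omega\wedge\Omega$ in the connection form, and Pujia \cite{Puj} uses that expansion on almost abelian groups. Matrix descriptions of Hermitian almost nilpotent Lie algebras appear in the work of Fino and Paradiso \cite{FP}. The structures and the instantons that we use come from \cite{FIUV,UV,FY,FOU,OUV}, and the two inequalities studied in Section~\ref{unot0} are those of \cite{OUV}. No calculation from these papers is assumed.

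Section~\ref{prelim} fixes the notation and recalls the Chern--Simons form. Section~\ref{solvable} deals with $\frh_3$ and $\frg_7$ together, and Section~\ref{semisimple} with $\mathfrak{sl}(2,\C)$.

\section{The connections $\nre$ and the Chern--Simons form}\label{prelim}

\noindent
In this section we set up the system at the level of the Lie algebra. Let $M$ be a compact quotient of a $6$-dimensional Lie group by a lattice, and let $\frg$ be the Lie algebra. An invariant SU(3)-structure is given by a basis of $(1,0)$-forms $\theta^j=e^{2j-1}+ie^{2j}$, $j=1,2,3$, through
$$
g=\sum_{k}e^k\otimes e^k,\qquad Je_{2j-1}=e_{2j},\qquad F=g(J\cdot,\cdot)=e^{12}+e^{34}+e^{56},\qquad \Psi=\theta^{123}.
$$
Put $T=dF(J\cdot,J\cdot,J\cdot)$ and $C=-dF(J\cdot,\cdot,\cdot)$. These are the tensors of \cite{OUV}, where they are written in terms of $g(\cdot,J\cdot)$. By the Koszul formula, the connection $\nre=\nabla^{LC}+\varepsilon T+\rho\, C$ corresponds to the linear map $\sigma\colon\frg\to\mathfrak{so}(6)$, $\sigma(x)y=\nre_xy$, given by
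\begin{equation}\label{sigma}
g(\sigma(x)y,z)=\tfrac12\big(g([x,y],z)-g([y,z],x)+g([z,x],y)\big)+\varepsilon\,T(x,y,z)+\rho\,C(x,y,z).
\end{equation}
The Chern connection is $\nabla^c=\nabla^{0,\frac12}$, the Bismut connection is $\nabla^+=\nabla^{\frac12,0}$, and $\nabla^-=\nabla^{-\frac12,0}$. The Gauduchon connection $\nabla^\st$ has $\varepsilon=\frac{1-\st}4$ and $\rho=\frac{1+\st}4$. We will work with
\begin{equation}\label{nqR}
n=1+2\varepsilon-2\rho,\qquad q=\varepsilon+\rho-\tfrac12,\qquad R=4\varepsilon^2+(1-2\rho)^2=\tfrac12n^2+2q^2 .
\end{equation}
For $\nabla^\st$ one has $q=0$ and $n=1-\st$.

An invariant connection $\sigma$ has curvature $\Omega(x,y)=[\sigma(x),\sigma(y)]-\sigma([x,y])$. It is an \emph{instanton} if $\Omega$ is a primitive $(1,1)$-form, that is,
$$
\Omega(Jx,Jy)=\Omega(x,y),\qquad \Omega(e_1,e_2)+\Omega(e_3,e_4)+\Omega(e_5,e_6)=0 .
$$
An invariant solution to the \emph{Strominger system}, in the formulation of Li and Yau \cite{LY}, consists of a structure with $d\Psi=0$ and $dF^2=0$, an instanton $A$, and a constant $\alpha'\ne0$ satisfying \eqref{anomaly}. As in \cite{OUV}, the equations of motion are reached through the following theorem of Ivanov \cite{Iv} (see also \cite{FIUV}): \emph{a solution to the Strominger system in which $\nabla$ is also an instanton satisfies the heterotic equations of motion.}

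We normalize the trace as in \cite{OUV}. Thus $\tr\Omega\wedge\Omega$ stands for $\sum_{i<j}\Omega^i_j\wedge\Omega^i_j=\langle\Omega\wedge\Omega\rangle$, where $\langle K,K'\rangle=-\frac12\tr(KK')$ on $\mathfrak{so}(6)$. The formula of Chern and Simons \cite{CS} states that
$$
\tr\Omega\wedge\Omega=d\CS,\qquad \CS=\langle\sigma\wedge d\sigma\rangle+\tfrac13\langle\sigma\wedge[\sigma\wedge\sigma]\rangle .
$$
Since $d\sigma(y,z)=-\sigma([y,z])$, for an invariant connection we have
\begin{equation}\label{CS}
\CS(x,y,z)=2\big\langle\sigma(x),[\sigma(y),\sigma(z)]\big\rangle-\sum_{\rm cyclic}\big\langle\sigma(x),\sigma([y,z])\big\rangle .
\end{equation}

\section{The nilmanifold $\frh_3$ and the solvmanifold $\frg_7$}\label{solvable}

\noindent
In this section we solve the system on both spaces with one calculation. The structures considered in \cite{OUV} are the following, with $r,t\in\R-\{0\}$. On $\frh_3$,
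\begin{equation}\label{h3}
d\omega^1=d\omega^2=0,\quad d\omega^3=\omega^{1\bar1}-\omega^{2\bar2};\qquad (\theta^1,\theta^2,\theta^3)=(\omega^1,\omega^2,t\omega^3).
\end{equation}
On $\frg_7$, whose simply connected group has lattices by \cite[Proposition 2.10]{FOU},
\begin{equation}\label{g7}
\begin{gathered}
d\omega^1=i\omega^1\wedge(\omega^3+\omega^{\bar3}),\quad d\omega^2=-i\omega^2\wedge(\omega^3+\omega^{\bar3}),\quad d\omega^3=\delta(\omega^{1\bar1}-\omega^{2\bar2});\\
\theta^1=\frac{\sqrt{r^4-|u|^2}}{r}\,\omega^1,\qquad \theta^2=\frac ur\,\omega^1+ir\,\omega^2,\qquad\theta^3=t\,\omega^3,
\end{gathered}
\end{equation}
where $\delta=\pm1$ and $u\in\C$ satisfies $|u|<r^2$.

Let $V$ be the span of $e_1,\dots,e_4$, identified with $\C^2$ by $(\theta^1,\theta^2)$. We identify a skew endomorphism $K$ of $V$ with the $2$-form $g(K\cdot,\cdot)$. Then $\mathfrak{su}(2)$ is the space of primitive $(1,1)$-forms on $V$, and $K\wedge K'=-\langle K,K'\rangle\,e^{1234}$ for $K,K'\in\mathfrak{su}(2)$. In both cases $e_6$ is central, $de^5=0$, $de^6=\Phi$, and
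$$
[e_5,v]=Dv,\qquad [v,w]=-g(\Phi v,w)\,e_6\qquad(v,w\in V)
$$
for complex matrices $D$ and $\Phi$. Put $H=i(D+D^*)$. For $\frh_3$ we have $D=H=0$ and $\Phi=-2it\diag(1,-1)$. For $\frg_7$, write $s=u/\sqrt{r^4-|u|^2}$. Then $ir\omega^2=\theta^2-s\theta^1$ and $r^2\omega^{1\bar1}=(1+|s|^2)\theta^{1\bar1}$, so \eqref{g7} gives
$$
D=\frac{2i}{t}\begin{pmatrix}1&0\\2s&-1\end{pmatrix},\qquad
\Phi=-\frac{2i\delta t}{r^2}\begin{pmatrix}1&\bar s\\ s&-1\end{pmatrix},\qquad
H=\frac4t\begin{pmatrix}0&\bar s\\-s&0\end{pmatrix}.
$$
In both cases $\Phi$ and $H$ lie in $\mathfrak{su}(2)$ and satisfy
\begin{equation}\label{clifford}
\Phi^2=-a^2,\qquad H^2=-b^2,\qquad \Phi H=-H\Phi,
\end{equation}
with $a>0$ and $b\ge0$. Set $\kappa=b^2/4a^2$. For $\frh_3$ we have $\kappa=0$. For $\frg_7$,
$$
a^2=\frac{4t^2}{r^4-|u|^2},\qquad b^2=\frac{16|u|^2}{t^2(r^4-|u|^2)},\qquad\kappa=\frac{|u|^2}{t^4},
$$
and $\kappa$ takes every value in $[0,\infty)$.

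A $2$-form $K$ on $V$ has differential
\begin{equation}\label{dK}
dK=-e^5\wedge(D^*K+KD).
\end{equation}
Taking $K=J|_V$ and writing $B=\Phi+H$, we obtain
$$
dF=-e^5\wedge B,\qquad T=e^6\wedge B .
$$
Since $B$ is primitive, $dF^2=0$. Since $D$ is traceless and $\Phi$ has type $(1,1)$, also $d\Psi=0$.

Let $I=\diag(-i,i,0)\in\mathfrak{su}(3)$. For $\lambda,\mu\in\R$, let $A_{\lambda,\mu}$ be the connection $(\lambda e^5+\mu e^6)\otimes I$. Its curvature is $\mu\,\Phi\otimes I$. Hence it is an instanton, it is flat only for $\mu=0$, and
\begin{equation}\label{trA}
\tr\Omega^A\wedge\Omega^A=2\mu^2\,\Phi\wedge\Phi=d(e^6\wedge2\mu^2\Phi).
\end{equation}

The next result replaces the curvature tables for $\frh_3$ and $\frg_7$. It involves the polynomials
$$
X=n(R+2),\qquad Y=4(n-2)R-8(n-1),\qquad Z=\tfrac12(n+1)R-2n+1,\qquad W=2(n-1)R,
$$
which are those with the same names in \cite{OUV}, rewritten by means of \eqref{nqR}.

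\begin{proposition}\label{p1}
The curvature of $\nre$ satisfies $\tr\Omega\wedge\Omega=d(e^6\wedge\Theta)$, where
$$
4\,\Theta=a^2(X+Y\kappa)\,\Phi+2a^2(Z+W\kappa)\,H .
$$
\end{proposition}

\begin{proof}
The map equal to $-1$ on $V$ and to $+1$ on $e_5,e_6$ is an automorphism of $(\frg,J,g)$. Therefore $\sigma(e_5)$ and $\sigma(e_6)$ preserve $V$, while $\sigma(v)$ exchanges $V$ and $V^\perp$ for $v\in V$. Moreover $\CS$ is invariant under this map, so $\CS=e^5\wedge\Theta'+e^6\wedge\Theta$ for $2$-forms $\Theta',\Theta$ on $V$. The first summand is closed by \eqref{dK}. It remains to find $\Theta(v,w)=\CS(e_6,v,w)$.

For $v,w\in V$, the three terms of \eqref{sigma} take the following values.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
(x,y,z)&\text{Koszul term}&T&C\\ \hline
(e_5,v,w)&\frac12g((D-D^*)v,w)&0&0\\
(e_6,v,w)&\frac12g(\Phi v,w)&g(Bv,w)&-g(Bv,w)\\
(v,e_5,w)&\frac12g(JHv,w)&0&-g(JBv,w)\\
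(v,e_6,w)&\frac12g(\Phi v,w)&-g(Bv,w)&0
\end{array}
$$
All three vanish when $x,y,z\in V^\perp$. Hence $\sigma(e_5)$ and $m=\sigma(e_6)$ vanish on $V^\perp$, and
\begin{equation}\label{blocks}
\begin{gathered}
\sigma(e_5)=\tfrac12(D-D^*),\qquad m=\tfrac12\big(n\Phi+(n-1)H\big),\\
\sigma(v)e_5=JE_1v,\qquad \sigma(v)e_6=E_2v,
\end{gathered}
\end{equation}
where $E_1=-\rho\,\Phi+(\frac12-\rho)H$ and $E_2=(\frac12-\varepsilon)\Phi-\varepsilon H$.

Both $[m,\sigma(v)]$ and $\sigma(w)$ exchange $V$ and $V^\perp$, so their inner product can be computed on $e_5$ and $e_6$:
$$
\big\langle m,[\sigma(v),\sigma(w)]\big\rangle=\big\langle[m,\sigma(v)],\sigma(w)\big\rangle=g(mE_1v,E_1w)+g(mE_2v,E_2w).
$$
As $e_6$ is central, the cyclic sum in \eqref{CS} reduces to $\langle m,\sigma([v,w])\rangle=-\langle m,m\rangle\,g(\Phi v,w)$. Thus
\begin{equation}\label{Theta}
\Theta=\langle m,m\rangle\,\Phi-2\,(E_1mE_1+E_2mE_2),\qquad \langle m,m\rangle=\tfrac12\big(n^2a^2+(n-1)^2b^2\big).
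\end{equation}

We expand this using \eqref{clifford}. If $E=p\,\Phi+p'H$, then
$$
-E\Phi E=(p^2a^2-p'^2b^2)\Phi+2pp'a^2H,\qquad -EHE=2pp'b^2\Phi+(p'^2b^2-p^2a^2)H .
$$
Summing over $E=E_1,E_2$, we have $4\sum p^2=R+2-2n$, $4\sum p'^2=R$ and $4\sum pp'=R-n$. So \eqref{Theta} becomes
\begin{align*}
4\,\Theta={}&2\big(n^2a^2+(n-1)^2b^2\big)\Phi+n\Big[\big((R+2-2n)a^2-Rb^2\big)\Phi+2(R-n)a^2H\Big]\\
&+(n-1)\Big[2(R-n)b^2\Phi+\big(Rb^2-(R+2-2n)a^2\big)H\Big].
\end{align*}
The coefficients of $a^2\Phi$, $b^2\Phi$, $a^2H$ and $b^2H$ are $X$, $Y/4$, $2Z$ and $W/2$, respectively. Since $b^2=4a^2\kappa$, the result follows.
\end{proof}

By \eqref{clifford} we have $\Phi\wedge H=0$, so $d(e^6\wedge\Phi)=\Phi\wedge\Phi\neq0$ and $d(e^6\wedge H)=-e^6\wedge dH$. These two $4$-forms are linearly independent when $H\ne0$. Indeed, $D^*H+HD$ has complex trace $2ib^2$, so $dH\neq0$ by \eqref{dK}. Since $T=e^6\wedge(\Phi+H)$, Proposition~\ref{p1} and \eqref{trA} show that the Strominger system for $\nre$ and $A_{\lambda,\mu}$ is equivalent to
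\begin{equation}\label{reduced}
\frac{16}{\alpha'}=a^2(X+Y\kappa)-8\mu^2\qquad\text{and, if $\kappa>0$,}\qquad\frac{16}{\alpha'}=2a^2(Z+W\kappa).
\end{equation}

\subsection{The case $\kappa=0$}

Here we obtain Theorems 3.3 and 5.3 of \cite{OUV}. The parameter $\lambda$ is arbitrary, and the instantons used there on $\frh_3$ are those with $\lambda=\mu$.

\begin{theorem}\label{thm-u0}
Consider any structure \eqref{h3} on a nilmanifold with Lie algebra $\frh_3$, or any structure \eqref{g7} with $u=0$ on a solvmanifold with Lie algebra $\frg_7$. For every $\nre$ the Strominger system has a solution with a non-flat instanton $A_{\lambda,\mu}$, as follows.
\begin{enumerate}
\item[(i)] If $\rho\ge\varepsilon+\frac12$, there are such solutions with $\alpha'<0$. This covers $\nabla^-$ and all $\nabla^\st$ with $\st\ge1$, among them $\nabla^c$.
\item[(ii)] If $\rho<\varepsilon+\frac12$, there are such solutions with $\alpha'>0$. This covers $\nabla^{LC}$ and all $\nabla^\st$ with $\st<1$, among them $\nabla^+$.
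\item[(iii)] For $\nabla^+$, the solutions in {\rm(ii)} satisfy the heterotic equations of motion.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition \eqref{reduced} reads $16/\alpha'=a^2n(R+2)-8\mu^2$. In case (i) we have $n\le0$, and every $\mu\ne0$ gives $\alpha'<0$. In case (ii) we have $n>0$, and every small $\mu\neq0$ gives $\alpha'>0$.

For $\nabla^+$ we have $E_1=E_2=0$ because $H=0$. By \eqref{blocks}, $\sigma=e^5\otimes D+e^6\otimes\Phi$. Both $D$ and $\Phi$ are real multiples of $I$, so $\nabla^+$ is itself one of the instantons $A_{\lambda,\mu}$. Ivanov's theorem gives (iii).
\end{proof}

\subsection{The case $\kappa>0$}\label{unot0}

We now consider $\frg_7$ with $u\neq0$. Put
$$
L=\tfrac14(2Z-X)=\tfrac14(R-6n+2),\qquad N=\tfrac14(2W-Y)=R+2n-2,
$$
and $f(\kappa)=L+N\kappa$, $h(\kappa)=Z+W\kappa$. Then \eqref{reduced} is equivalent to
\begin{equation}\label{fh}
2\mu^2=-a^2f(\kappa),\qquad \alpha'a^2h(\kappa)=8 .
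\end{equation}
So there is a solution with non-flat $A_{\lambda,\mu}$ exactly when $f(\kappa)<0$ and $h(\kappa)\neq0$, and then $\alpha'$ has the sign of $h(\kappa)$.

The sets $L<0$, $N<0$ and $R<1$ are the open discs with centres $(\frac32,-1)$, $(-\frac12,1)$, $(0,\frac12)$ and radii $2$, $1$, $\frac12$. The last one is called $M^-$ in \cite{OUV}. The equations $L=N=0$ amount to $(n,R)=(\frac12,1)$, and $Z=W=0$ amount to $(n,R)=(1,1)$. Their solutions $(\re)$ are, respectively,
$$
P_1=\Big(\tfrac{1-\sqrt7}8,\tfrac{3-\sqrt7}8\Big),\quad Q_1=\Big(\tfrac{1+\sqrt7}8,\tfrac{3+\sqrt7}8\Big)\qquad\text{and}\qquad P_2=(0,0),\quad Q_2=\big(\tfrac12,\tfrac12\big).
$$
The two regions defined in \cite{OUV} are
$$
\Delta=\{L<0\text{ or }N<0\}-\{P_2,Q_2\},\qquad
\Delta_+=\{L<0\text{ or }R<1\}-\{Z\le0\text{ and }R\le1\}.
$$
We can now prove Theorem 5.5 of \cite{OUV}.

\begin{theorem}\label{thm-u}
On a solvmanifold with Lie algebra $\frg_7$, consider the Strominger system for $\nre$, with the structures \eqref{g7} having $u\ne0$ and the instantons $A_{\lambda,\mu}$.
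\begin{enumerate}
\item[(i)] At $P_1$ and $Q_1$ there are solutions with flat instanton and $\alpha'>0$.
\item[(ii)] A solution with non-flat instanton exists if and only if $(\re)\in\Delta$. It can be chosen with $\alpha'>0$ if and only if $(\re)\in\Delta_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that every $\kappa>0$ occurs. At $P_1$ and $Q_1$ we have $f\equiv0$ and $h(\kappa)=\frac34-\kappa$, so (i) follows from \eqref{fh} with $\mu=0$ and $\kappa<\frac34$.

The set of $\kappa>0$ with $f(\kappa)<0$ is open, and it is non-empty exactly when $L<0$ or $N<0$. Away from $P_2$ and $Q_2$, where it vanishes identically, $h$ has at most one zero. This proves the first claim in (ii).

For the second claim, note that
\begin{equation}\label{key}
f(\tfrac34)=R-1,\qquad h(\tfrac34)=(2n-1)(R-1).
\end{equation}
The function $Nh-Wf$ is constant. Evaluating it at $\frac34$ gives
\begin{equation}\label{det}
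Nh-Wf=(R-1)S,\qquad S=(2n-1)N-W=2q^2+\tfrac12(3n-2)^2\geq0 ,
\end{equation}
and $S=0$ forces $R=\frac29$.

Let $(\re)\in\Delta_+$. We find $\kappa>0$ with $f(\kappa)<0<h(\kappa)$.
\begin{itemize}
\item If $L\ge0$, then $R<1$, so $6n\le R+2<3$. By \eqref{key}, $\kappa=\frac34$ works.
\item If $L<0$ and $Z>0$, every small $\kappa$ works.
\item If $L<0$ and $Z\le0$, then $R>1$. Since $f(0)<0<f(\frac34)$, we have $N>0$ and $f$ has a zero $\kappa_0>0$. By \eqref{det}, $h(\kappa_0)>0$, so any $\kappa$ slightly below $\kappa_0$ works.
\end{itemize}

Conversely, suppose that $f(\kappa)<0<h(\kappa)$ with $\kappa>0$. There are two ways to lie outside $\Delta_+$, and both are impossible.
\begin{itemize}
\item If $L\ge0$ and $R\ge1$, then $f\ge0$ on $[0,\frac34]$, so $\kappa>\frac34$ and $N<0$. Hence $n<\frac12$ and $W\le0$, which gives $h(\kappa)\le h(\frac34)\le0$.
\item If $Z\le0$ and $R\le1$, then $W>0$, so $n>1$ and $N>0$. Hence $Nh(\kappa)-Wf(\kappa)>0$, contrary to \eqref{det}.\qedhere
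\end{itemize}
\end{proof}

The two corollaries drawn in \cite{OUV} follow at once.

\begin{corollary}
The solvmanifold has solutions with $\alpha'>0$ and non-flat instanton for $\nabla^\st$ whenever
$$
\st\in\big(-5-4\sqrt2,\,1-\sqrt2\big)\cup\big(\tfrac{5-\sqrt{17}}2,\,1+\sqrt2\big).
$$
Moreover, one structure and one non-flat instanton solve the systems for $\nabla^c$ and $\nabla^+$ simultaneously, each with a positive $\alpha'$.
\end{corollary}

\begin{proof}
On the Gauduchon line, $R=\frac12n^2$, $8L=n^2-12n+4$ and $4Z=(n-2)(n^2+3n-2)$. So $\Delta_+$ meets this line where $n=1-\st$ lies in $(-\sqrt2,\frac{\sqrt{17}-3}2)\cup(\sqrt2,6+4\sqrt2)$. For $\nabla^c$ we have $(f,h)=(\frac12-2\kappa,1)$, and for $\nabla^+$ we have $(f,h)=(4\kappa-2,4\kappa)$. At $\kappa=\frac5{12}$ both give $f=-\frac13$ and $h>0$.
\end{proof}

\begin{remark}\label{all}
The restriction to the instantons $A_{\lambda,\mu}$, also made in \cite{OUV}, loses nothing: Theorem~\ref{thm-u}(ii) remains true if all invariant instantons are allowed. Let $\tau\colon\frg_7\to\mathfrak u(k)$ be one, and put $A_j=\tau(e_{2j-1})+i\tau(e_{2j})$. The condition $\Omega^{0,2}=0$ says that $\tau$ restricts to a representation of the solvable algebra $\frg_7^{0,1}$. By Lie's theorem, the $A_j$ are upper triangular in some unitary basis. Since $\sum_j[e_{2j-1},e_{2j}]=0$, primitivity of $\Omega$ reads $\sum_j[A_j,A_j^*]=0$ (compare \cite[Section 4]{FY}). Inspecting the diagonal entries of this equation from the top down shows, in the standard way, that the $A_j$ are diagonal. Thus $\Omega=d\tau$, and $-\tau(Dv)=\Omega(e_5,v)=\Omega(e_6,Jv)=0$ for $v\in V$. As $D$ is invertible, $\Omega=\Phi\otimes\tau(e_6)$. So $\tau$ contributes to \eqref{anomaly} as $A_{\lambda,\mu}$ does, with $2\mu^2=|\tau(e_6)|^2$.
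\end{remark}

\section{The semisimple case $\mathfrak{sl}(2,\C)$}\label{semisimple}

\noindent
In this section we treat the compact quotients of ${\rm SL}(2,\C)$. The structures of \cite{FY,OUV} are
\begin{equation}\label{sl2}
d\omega^1=\omega^{23},\quad d\omega^2=\omega^{31},\quad d\omega^3=\omega^{12};\qquad\theta^j=t\,\omega^j,\quad t\in\R-\{0\}.
\end{equation}
The forms $\theta^{jk}$ and $\theta^{123}$ are closed, so $dF^2=0$ and $d\Psi=0$. The basis $\theta^j$ identifies $\frg$ with $\C^3$ in such a way that
$$
[x,y]=c\,x\times y,\qquad c=-1/t,\qquad g(x,y)=\Real(x\cdot\bar y),\qquad \Psi=\det .
$$
The relevant polynomial, which is the $\beta$ of \cite{OUV}, is
$$
\beta(\re)=2n^2(n-1)+4q^2(2n-1)=(1+2\varepsilon-6\rho)^2+32(\varepsilon-\rho)(\varepsilon^2+\rho^2).
$$

\begin{proposition}\label{p1-sl2}
We have $dT\ne0$, and the curvature of $\nre$ satisfies
$$
\tr\Omega\wedge\Omega=\frac{\beta(\re)}{2t^2}\,dT .
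$$
Moreover, $\nabla^+$ is a non-flat instanton.
\end{proposition}

\begin{proof}
For $j=1,2,3$, let $d_j(x,y,z)$ be $c\det(x,y,z)$ with the $j$-th argument conjugated, and let $\tau_j=\Real d_j$. Then $g([x,y],z)=\tau_3$ and $dF=\Imag(d_1+d_2+d_3)$. Hence the Koszul term in \eqref{sigma} is $\frac12(\tau_2+\tau_3-\tau_1)$, while
$$
T=\tau_1+\tau_2+\tau_3,\qquad C=\tau_1-\tau_2-\tau_3 .
$$
It follows that $g(\sigma(x)y,z)=\frac n2(\tau_2+\tau_3)+q\,\tau_1$, that is,
\begin{equation}\label{sigma-sl2}
\sigma(x)y=c\,\big(n\,(\Real x)\times y+q\,x\times\bar y\big).
\end{equation}
Write $\C^3=\R^3\otimes\R^2$ and $\hat x=x\times\cdot\,$. For real $x$, \eqref{sigma-sl2} says that $\sigma(x)=c\,\hat x\otimes K_0$ and $\sigma(ix)=c\,\hat x\otimes K_1$, where
$$
K_0=\begin{pmatrix}n+q&0\\0&n-q\end{pmatrix},\qquad K_1=\begin{pmatrix}0&q\\q&0\end{pmatrix}.
$$
For real $x,y,z$ we have $\tr(\hat x\hat y)=-2\,x\cdot y$ and $\tr(\hat x\hat y\hat z)=-\det(x,y,z)$. So, for symmetric matrices $K,K',K''$,
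\begin{gather*}
\langle\hat x\otimes K,\hat y\otimes K'\rangle=(x\cdot y)\tr(KK'),\\
\big\langle\hat x\otimes K,[\hat y\otimes K',\hat z\otimes K'']\big\rangle=\det(x,y,z)\tr(KK'K'').
\end{gather*}
A product with an odd number of factors $K_1$ is traceless. By \eqref{CS}, $\CS$ therefore vanishes on $(x,y,iz)$ and on $(ix,iy,iz)$, as do $T$ and $\Real\Psi$. On the other triples, the values divided by $\det(x,y,z)$ are
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&\CS&T&\Real\Psi\\ \hline
(x,y,z)&c^3\tr(2K_0^3-3K_0^2)&3c&1\\
(x,iy,iz)&c^3\tr(2K_0K_1^2+K_0^2-2K_1^2)&c&-1
\end{array}
$$
The two entries for $T$ add up to $4c$, and those for $\CS$ add up to
$$
2c^3\tr\big(K_0^3+K_0K_1^2-K_0^2-K_1^2\big)=2c^3\big(2n^3+8nq^2-2n^2-4q^2\big)=2c^3\beta .
$$
Hence $\CS-\frac12c^2\beta\,T$ is a multiple of the closed form $\Real\Psi$, which proves the formula. In the same way $T=4c\,e^{135}-c\Real\Psi$. Since $de^1=c(e^{46}-e^{35})$, the form $dT$ has a non-zero $e^{3456}$ component.

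For $\nabla^+$ we have $n=2$ and $q=0$, so $\sigma(x)=2c\,\widehat{\Real x}$. Then $\Omega(x,y)$ is the cross product with
$$
4c^2\Real x\times\Real y-2c^2\Real(x\times y)=2c^2\Real(x\times\bar y).
$$
This expression is non-zero, it is unchanged when $(x,y)$ is replaced by $(ix,iy)$, and it vanishes on $(x,ix)$ for real $x$. Thus $\nabla^+$ is a non-flat instanton.
\end{proof}

We obtain Theorem 4.3 of \cite{OUV}.

\begin{theorem}\label{thm-sl2}
For any structure \eqref{sl2} on a compact quotient of ${\rm SL}(2,\C)$, the Strominger system has a solution for every $\nre$, as follows.
\begin{enumerate}
\item[(i)] If $\beta(\re)\neq0$, there is a solution with flat instanton in which $\alpha'$ has the sign of $\beta(\re)$. This sign is positive for $\nabla^{LC}$ and for all $\nabla^\st$ with $\st<0$. For $\nabla^+$ the solution satisfies the heterotic equations of motion.
\item[(ii)] If $\beta(\re)\ne8$, there is a solution with the non-flat instanton $A=\nabla^+$ in which $\alpha'$ has the sign of $\beta(\re)-8$. This sign is positive for all $\nabla^\st$ with $\st<-1$.
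\end{enumerate}
\end{theorem}

\begin{proof}
Note that $\beta(\frac12,0)=8$. By Proposition~\ref{p1-sl2}, equation \eqref{anomaly} reads $\alpha'\beta=8t^2$ when $A$ is the flat connection $\sigma=0$, and $\alpha'(\beta-8)=8t^2$ when $A=\nabla^+$. We have $\beta(0,0)=1$. For $\nabla^\st$, where $n=1-\st$, we have $\beta=2n^2(n-1)$ and $\beta-8=2(n-2)(n^2+n+2)$. These give the stated signs. The claim on the equations of motion follows from Ivanov's theorem, since $\nabla^+$ is an instanton.
\end{proof}

\section{Conclusions}

\noindent
Theorems~\ref{thm-u0}, \ref{thm-u} and \ref{thm-sl2} recover the four existence theorems of \cite{OUV}, for the same structures, connections and instantons. They rest on formula \eqref{Theta}, the two values \eqref{key}, and one trace of $2\times2$ matrices. Curvature was computed only for the instantons, and in each case it is a single expression. Remark~\ref{all} adds that the regions $\Delta$ and $\Delta_+$ cannot be enlarged by using other invariant instantons. The complementary results of \cite{OUV} on holonomy, on cohomology, and on which other connections $\nre$ are instantons are not needed for these theorems, and we have not revisited them.

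\begin{thebibliography}{99}

\bibitem{Str} A. Strominger, \emph{Superstrings with torsion}, Nuclear Phys. B \textbf{274} (1986), 253--284.

\bibitem{Hull} C. Hull, \emph{Compactifications of the heterotic superstring}, Phys. Lett. B \textbf{178} (1986), 357--364.

\bibitem{OUV} A. Otal, L. Ugarte, R. Villacampa, \emph{Invariant solutions to the Strominger system and the heterotic equations of motion}, Nuclear Phys. B \textbf{920} (2017), 442--474; arXiv:1604.02851.

\bibitem{FIUV} M. Fern\'andez, S. Ivanov, L. Ugarte, R. Villacampa, \emph{Non-K\"ahler heterotic string compactifications with non-zero fluxes and constant dilaton}, Commun. Math. Phys. \textbf{288} (2009), 677--697.

\bibitem{UV} L. Ugarte, R. Villacampa, \emph{Balanced Hermitian geometry on 6-dimensional nilmanifolds}, Forum Math. \textbf{27} (2015), 1025--1070.

\bibitem{FY} T. Fei, S.-T. Yau, \emph{Invariant solutions to the Strominger system on complex Lie groups and their quotients}, Commun. Math. Phys. \textbf{338} (2015), 1183--1195.

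\bibitem{Gau} P. Gauduchon, \emph{Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), 257--288.

\bibitem{OU} A. Otal, L. Ugarte, \emph{Six dimensional homogeneous spaces with holomorphically trivial canonical bundle}, arXiv:2305.02654.

\bibitem{CS} S.-S. Chern, J. Simons, \emph{Characteristic forms and geometric invariants}, Ann. of Math. \textbf{99} (1974), 48--69.

\bibitem{Puj} M. Pujia, \emph{The Hull--Strominger system and the Anomaly flow on a class of solvmanifolds}, arXiv:2103.09854.

\bibitem{FP} A. Fino, F. Paradiso, \emph{Hermitian structures on a class of almost nilpotent solvmanifolds}, arXiv:2112.11960.

\bibitem{FOU} A. Fino, A. Otal, L. Ugarte, \emph{Six dimensional solvmanifolds with holomorphically trivial canonical bundle}, Int. Math. Res. Not. IMRN 2015, no. 24, 13757--13799.

\bibitem{LY} J. Li, S.-T. Yau, \emph{The existence of supersymmetric string theory with torsion}, J. Diff. Geom. \textbf{70} (2005), 143--181.

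\bibitem{Iv} S. Ivanov, \emph{Heterotic supersymmetry, anomaly cancellation and equations of motion}, Phys. Lett. B \textbf{685} (2010), 190--196.

\end{thebibliography}

\end{document}
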